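\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\RG}{R\Gamma_c}

\title{Homology of random linkages on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linkages in $\R^d$ obtained from an arbitrary graph $G$ by replacing each edge with a chain of bars. We extend the Farber--Sch\"utz formula for the homology of polygon spaces to all of them. We then prove a central limit theorem: if the chains are long and contain $n$ bars altogether, the total Betti number of the configuration space is asymptotic to $\beta\cdot 2^n$, where $\beta$ is the mean total Betti number of a network of cables on $G$ with signed Gaussian lengths. For independent, identically distributed bar lengths $\beta$ does not depend on their law. It equals $1$, as for polygons, exactly when $G$ has no $K_4$ minor. For planar linkages we find the asymptotics of the Betti numbers in all degrees. They are independent of the law of the lengths, except in a window around the middle degree, where universality fails exactly when $G$ has a $K_4$ minor. Torsion of any prime order occurs with positive density.
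\end{abstract}

\section{Introduction}

When a mechanism has many bars and their lengths are known only statistically, its configuration space is a random topological space, and one wants to know its typical homology. This programme was started by M.~Farber and T.~Kappeler \cite{FK}, \cite{F} for a single closed chain. Parallel manipulators and cross-linked polymers, however, contain several interlocking closed chains. In this paper we carry out the programme for any fixed pattern of interconnections.

Let $G=(V,E)$ be a finite connected graph with $m\ge1$ edges; loops and multiple edges are allowed. It has $g=m-|V|+1$ independent cycles. Orient each edge $e$, from $e^-$ to $e^+$, and replace it with a chain of bars indexed by a nonempty finite set $I_e$. Put $I=\bigsqcup_e I_e$ and $n=|I|$, and let $\ell=(l_i)_{i\in I}$ be the vector of the positive bar lengths. We call $G$ the {\it skeleton} of the linkage. Every connected linkage is of this form.

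Fix $d\ge 2$. The positions of the vertices of $G$ in $\R^d$, up to translation, form the vector space
$$W=\{(z_{e^+}-z_{e^-})_{e\in E};\ z\in(\R^d)^V\}\subset(\R^d)^E .$$
The configuration space of the linkage, again up to translation, is
\begin{equation}
C_\ell=\Big\{u\in (S^{d-1})^I;\ \Big(\sum_{i\in I_e}l_iu_i\Big)_{e\in E}\in W\Big\}.
\end{equation}
For $d=2$ we also consider the space of shapes $M_\ell=C_\ell/{\rm SO}(2)$. Recording the direction of one bar shows that $C_\ell\cong M_\ell\times S^1$. For generic $\ell$ the space $M_\ell$, if nonempty, is a closed manifold of dimension $n-2g-1$. We write $B(X)$ for the sum of the Betti numbers of $X$ over a field $\kk$.

If $G$ is a single loop, then $M_\ell$ is the planar polygon space. For this case Farber \cite{F} proved that the mean of $b_p(M_\ell)$, with $p$ fixed, is exponentially close to $\binom{n-1}{p}$ for a large class of probability measures. In \cite[\S8]{F} he asked for the asymptotics of the total Betti number, and suggested an answer with leading term $2^{n-1}$. This leading term was confirmed by C.~Dombry and C.~Mazza \cite{DM}, who also treated Betti numbers of growing degree. All these results start from the formula of M.~Farber and D.~Sch\"utz \cite{FS}, which expresses $b_p(M_\ell)$ through numbers of short subsets of bars. To our knowledge no such formula has been available for a general graph. Indeed, one may doubt that there is one, since by a theorem of M.~Kapovich and J.~Millson \cite{KM} every closed smooth manifold occurs as a component of some $M_\ell$.

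Our main idea is that, as far as cohomology is concerned, a chain of bars behaves like a direct sum of {\it cables}. There is one cable for each choice of signs, and its length is the signed sum $\sum\pm l_i$. A cable of positive length confines the vector joining its ends to a closed ball, and a cable of negative length confines it to an open ball. In this way the cohomology of $C_\ell$ is assembled from exponentially many pieces of bounded complexity, which live on the skeleton. For long chains the signed sums are nearly Gaussian, and we obtain
$$B(C_\ell)\ \sim\ \beta\cdot 2^n ,$$
where $\beta$ is the mean total Betti number of a Gaussian network of cables on $G$. Thus the universality found in \cite{F} extends to the total Betti number of every linkage. The value of the constant is a new phenomenon: the polygon answer $\beta=1$ is correct precisely for graphs without a $K_4$ minor. For all other graphs $\beta>1$, and in the plane the middle Betti numbers do depend on the law of the lengths.

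We end the introduction with some remarks on earlier work. The Betti numbers of spatial polygon spaces are due to A.~Klyachko \cite{Kl} and to J.-Cl.~Hausmann and A.~Knutson \cite{HK}. M.~Farber and V.~Fromm \cite{FF} computed the mod $2$ Betti numbers of $C_\ell$ for polygons in any dimension. Work on linkages with several cycles has mostly concerned special families: multipolygons \cite{Ho}, spiders \cite{OH}, \cite{DPS}, and realizability and connectedness of series--parallel linkages \cite{CM}. The minor $K_4$ also governs the realizability problem of M.~Belk and R.~Connelly \cite{BC} in the plane. Our basic tool, the one-parameter group of sheaves of closed and open balls under convolution (Lemma \ref{group}), is due to M.~Kashiwara and P.~Schapira \cite{KS2}; its counterpart for constructible functions is older, see \cite{Sch}.

\section{Statements of the main results}

For $\rho\ge0$ let $D(\rho)\subset\R^d$ be the closed ball of radius $\rho$ about the origin. For $\rho<0$ let $D(\rho)$ be the {\it open} ball of radius $|\rho|$. For an edge $e$ and a subset $J\subset I$ put
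$$a_e=\max_{i\in I_e}l_i,\qquad \sigma_e=\Big(\sum_{i\in I_e}l_i^2\Big)^{1/2},\qquad r_e(J)=\sum_{i\in I_e-J}l_i-\sum_{i\in I_e\cap J}l_i .$$

Choose a longest bar in each chain, and let $I'\subset I$ be the set of the other $n-m$ bars. For $J\subset I'$ put $s_e(J)=r_e(J)-a_e$, and let $\nu(J)$ be the number of edges with $s_e(J)<0$. Replacing each chain with one bar and one cable gives the space
$$Y_J=\{(w,y)\in W\times(\R^d)^E;\ |y_e|=a_e\ \mbox{and}\ w_e-y_e\in D(s_e(J))\ \mbox{for all}\ e\}.$$
We write $H^*_c$ for cohomology with compact supports.

\begin{theorem}\label{split}
Let $\Lambda$ be $\Z$ or a field. Assume that $d$ is even, or that $\Lambda$ has characteristic $2$. Then for every graph $G$ and every length vector $\ell$,
\begin{equation}
H^p(C_\ell;\Lambda)\ \cong\ \bigoplus_{J\subset I'}H_c^{\,p-(d-1)|J|+d\nu(J)}(Y_J;\Lambda).
\end{equation}
\end{theorem}

{\bf Example}. Let $G$ be a single loop, so that $W=0$, and let $a$ be the largest length. Then $Y_J$ is a sphere $S^{d-1}$ if $s(J)\ge a$ or $s(J)<-a$, and is empty otherwise. In the terminology of \cite{FS}, the first inequality says that $J$ together with the longest bar is short or median, and the second says that $J$ is long. For $d=2$ we recover the Farber--Sch\"utz formula.

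Theorem \ref{split} puts a limit on the Kapovich--Millson phenomenon.

\begin{corollary}\label{bounded}
Let $d$ be even. There is a positive integer, depending only on $g$ and $d$, which annihilates the torsion of $H^*(C_\ell;\Z)$ for all connected linkages with $g$ independent cycles.
\end{corollary}

To describe the asymptotics we keep only the cables. For $r\in\R^E$ put
\begin{equation}
X_r=\{w\in W;\ w_e\in D(r_e)\ \mbox{for all}\ e\},\qquad b(r)=\dim H_c^*(X_r;\kk).
\end{equation}
The closure $\bar X_r$ is the compact convex set of positions of a network of ordinary cables of lengths $|r_e|$. One has $H^*_c(X_r)=H^*(\bar X_r,A_r)$, where $A_r=\bar X_r-X_r$ is the set on which at least one cable with $r_e<0$ is taut. The function $b$ is invariant under positive scaling. We will see that it is bounded and semialgebraic.

\begin{definition}
{\rm Let $\sigma=(\sigma_e)$ have positive entries, and let $\gamma\in\R^E$ have independent centred Gaussian coordinates with variances $\sigma_e^2$. The {\it Gaussian Betti number} of $G$ in dimension $d$ is $\beta(\sigma)=\beta(\sigma;\kk)=\Ex\, b(\gamma)$.}
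\end{definition}

The next theorem has no restriction on $d$, on the field or on $\ell$.

\begin{theorem}\label{clt}
There is a constant $c$, depending only on $G$ and $d$, such that for every field and every length vector
\begin{equation}
\big|\,2^{-n}B(C_\ell)-\beta(\sigma)\,\big|\ \le\ c\cdot\max_{e\in E}\frac{a_e}{\sigma_e}.
\end{equation}
\end{theorem}

The order of the error cannot be improved. For the planar equilateral polygon with $n$ odd one has $B(M_\ell)=2^{n-1}-\binom{n-1}{(n-1)/2}$, see \cite{FS}.

\begin{theorem}\label{minor}
{\rm(a)} If $G$ has no $K_4$ minor, then $b(r)=1$ for all $r$, and so $\beta(\sigma)=1$. If $G$ has a $K_4$ minor, then $b\ge1$ everywhere and $b\ge3$ on a nonempty open set, and so $\beta(\sigma)>1$ for all $\sigma$.

{\rm(b)} For every prime $q$ there is a graph $G_q$ such that $\beta(\sigma;\F_q)>\beta(\sigma;\Q)$ for all $\sigma$ and $d$, whenever $G$ has $G_q$ as a minor.
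\end{theorem}

We now let the lengths be random.

\begin{definition}\label{random}
{\rm Let $l$ be a positive non-constant random variable with finite moments $\mu_1=\Ex\, l$ and $\mu_2=\Ex\, l^2$, and put $\kappa=\mu_1/\sqrt{\mu_2}\in(0,1)$. Attach to the edges independent infinite sequences of independent copies of $l$. In a {\it random linkage} with skeleton $G$, the lengths in the chain $e$ are the first $|I_e|$ terms of its sequence, where $n\to\infty$ and $|I_e|/n\to\lambda_e>0$.}
\end{definition}

Rescaling $\ell$ does not change $C_\ell$. Hence this model includes the two measures of \cite{FK}, \cite{F}. Lebesgue measure on the simplex corresponds to exponential $l$, with $\kappa=1/\sqrt2$, and Lebesgue measure on the cube corresponds to uniform $l$, with $\kappa=\sqrt3/2$.

\begin{corollary}\label{total}
For a random linkage put $\beta=\beta((\sqrt{\lambda_e})_e)$; this number does not depend on the law of $l$. Almost surely $B(C_\ell)\sim\beta\cdot2^n$, and $\Ex\big(B(C_\ell)^k\big)\sim(\beta\cdot 2^n)^k$ for each $k\ge1$. In the plane, $B(M_\ell)\sim2^{n-1}$ if and only if $G$ has no $K_4$ minor. If $G$ has $G_q$ as a minor, then almost surely $H^*(C_\ell;\Z)$ has $(c_q+o(1))2^n$ cyclic summands of order a power of $q$, with a constant $c_q>0$.
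\end{corollary}

Finally we describe the individual Betti numbers. For $t\in\R$ let $\gamma^t$ be the Gaussian vector in $\R^E$ with means $\kappa t\lambda_e$ and covariances $\lambda_e\delta_{ef}-\kappa^2\lambda_e\lambda_f$. It is nondegenerate because $\kappa<1$. Put
$$h_\kappa(t)=\Ex\, b(\gamma^t).$$

\begin{theorem}\label{profile}
Let $d=2$. For a random linkage the following holds almost surely. If $0\le p=p_n\le n-2g-1$ and $(n-2p)/\sqrt n\to t\in[-\infty,+\infty]$, then
\begin{equation}
b_p(M_\ell)\ \sim\ \begin{cases}\binom{n-1}{p}&\mbox{if } t=+\infty,\\[1mm] h_\kappa(t)\binom{n-1}{p}&\mbox{if } t\in\R,\\[1mm] \binom{n-1}{p+2g}&\mbox{if } t=-\infty.\end{cases}
\end{equation}
Moreover $b_p(M_\ell)=\binom{n-1}{p}$ for all $p\le\delta n$ and all large $n$, with a constant $\delta>0$.

If $G$ has no $K_4$ minor, then $h_\kappa\equiv1$. Otherwise $h_\kappa>1$ everywhere, and the function $h_\kappa$ determines $\kappa$.
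\end{theorem}

For instance, when $G=K_4$ the simplex and the cube give the same asymptotics for the total Betti number, but different asymptotics for Betti numbers near the middle degree.

\section{Convolutions of balls and spheres}

Let $\Lambda$ be $\Z$ or a field. We work in the bounded derived category of sheaves of $\Lambda$-modules. We use base change and the K\"unneth formula for direct images with proper supports, see \cite[Ch.~II]{KS1}. For a locally closed set $Z$, the constant sheaf on $Z$ extended by zero is denoted $\Lambda_Z$, and $F_Z=F\otimes\Lambda_Z$.

The convolution $F\star F'$ of two objects on $\R^d$ is the direct image with proper supports of $F\boxtimes F'$ under addition. It is commutative, associative and exact in each variable, and $\RG(F\star F')\cong\RG(F)\otimes\RG(F')$. The stalk of $\Lambda_Z\star\Lambda_{Z'}$ at $v$ is $\RG(Z\cap(v-Z');\Lambda)$. Put
$$K_\rho=\Lambda_{D(\rho)}\quad(\rho\ge0),\qquad K_\rho=\Lambda_{D(\rho)}[d]\quad(\rho<0).$$
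Then $\RG(K_\rho)\cong\Lambda$ for every $\rho$. The following fact is from \cite{KS2}; we include a proof, since we need it over $\Z$.

\begin{lemma}\label{group}
$K_a\star K_b\cong K_{a+b}$ for all $a,b\in\R$.
\end{lemma}

\begin{proof}
If $a,b\ge0$, the fibres of the addition map $D(a)\times D(b)\to D(a+b)$ are nonempty, compact and convex. If $a,b<0$, they are nonempty open convex subsets of $\R^d$, and integration along the fibres gives the claim.

Let $a\ge0>b$. The stalk of $\Lambda_{D(a)}\star\Lambda_{D(b)}$ at $v$ is $H^*(P,P\cap S)$, where $S$ is the sphere of radius $|b|$ about $v$, and $P$ is the intersection of $D(a)$ with the closed ball bounded by $S$. If $v\notin D(a+b)$, then either $P$ is empty or $P\cap S$ is a proper closed spherical cap, possibly a point. So the stalk vanishes. Over $D(a+b)$ the sets $D(a)\cap(v-D(b))$ form a trivial family. They are closed balls if $a+b<0$ and open balls if $a+b\ge0$. In both cases we obtain $K_{a+b}$ after the shift by $d$.
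\end{proof}

For $b>0$ let $S_b$ be the constant sheaf on the sphere of radius $b$, extended by zero. The exact sequence $0\to\Lambda_{D(-b)}\to\Lambda_{D(b)}\to S_b\to0$ gives a distinguished triangle
\begin{equation}\label{triangle}
K_b\longrightarrow S_b\longrightarrow K_{-b}[1-d]\stackrel{+1}{\longrightarrow}.
\end{equation}
This triangle does not split. The key observation is that it splits in the presence of a longer bar.

\begin{lemma}\label{twobars}
Suppose that $\chi(S^{d-1})=0$ in $\Lambda$, and that $0<b\le a$. Then
$$S_a\star S_b\ \cong\ S_a\star K_b\ \oplus\ S_a\star K_{-b}[1-d].$$
\end{lemma}

\begin{proof}
We must show that the morphism $\phi:S_a\star\Lambda_{D(-b)}\to S_a\star\Lambda_{D(b)}$ is zero. Its source has zero stalks outside the open set $U=\{v;\ a-b<|v|<a+b\}$, so it is the extension by zero of its restriction to $U$. By adjunction it suffices to prove that $\phi|_U=0$.

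For $v\in U$ the points $y$ with $|y|=a$ and $|v-y|\le b$ form a closed spherical cap centred at $av/|v|$. The cap is neither a point nor the whole sphere, and its interior is given by $|v-y|<b$. These caps form the disc bundle of the oriented vector bundle $\xi$ over $U$ induced from $TS^{d-1}$ by $v\mapsto v/|v|$. Over $U$, therefore, the target of $\phi$ is $\Lambda_U$, and the source is $\Lambda_U[1-d]$ by the Thom isomorphism. The element $\phi|_U\in H^{d-1}(U;\Lambda)$ is the Thom class with its support condition forgotten, that is, the Euler class of $\xi$. This class is a multiple of $\chi(S^{d-1})$, hence zero.
\end{proof}

\section{Proof of Theorem \ref{split}}

For a family $F=(F_e)_{e\in E}$ of objects on $\R^d$ put
$$T(F)=\RG\big(W;\ \boxtimes_e F_e\big).$$
This functor is exact in each variable. For $r\in\R^E$ we write $K_r$ for the family $(K_{r_e})$. Then $T(K_r)$ is $\RG(X_r)$, shifted by $d$ times the number of negative coordinates of $r$.

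Let $F_e$ be the convolution of the sheaves $S_{l_i}$, $i\in I_e$. It is the direct image of the constant sheaf under the map $(S^{d-1})^{I_e}\to\R^d$, $u\mapsto\sum l_iu_i$. By base change and the K\"unneth formula, $T(F)$ computes $H^*(C_\ell)$.

\begin{proof}[Proof of Theorem \ref{split}]
Apply Lemma \ref{twobars} with $a=a_e$ to the bars of $I_e\cap I'$, one after another. This is possible because the factor $S_{a_e}$ is present in every summand at every step. Multiplying out with Lemma \ref{group}, we get
$$F_e\ \cong\bigoplus_{J\subset I_e\cap I'}S_{a_e}\star K_{s_e(J)}\,[-(d-1)|J|].$$
Now apply $T$. By base change, the value of $T$ on the family $(S_{a_e}\star K_{s_e(J)})_e$ is $\RG(Y_J)[d\nu(J)]$.
\end{proof}

We will repeatedly use Hardt's triviality theorem \cite[\S9.3]{BCR}: the target of a continuous semialgebraic map has a finite semialgebraic partition such that over each part the map is the projection of a product. In particular, the members of a semialgebraic family of sets have finitely many homeomorphism types, and a bounded number of components.

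\begin{proof}[Proof of Corollary \ref{bounded}]
Removing a bar with a free end splits off a factor $S^{d-1}$ of $C_\ell$. If $g=0$ there is thus no torsion. If $g\ge1$, then after all such removals the linkage has a skeleton which is a single loop or has all degrees at least $3$. Such a skeleton has at most $3g$ edges. For each of these finitely many graphs the spaces $Y_J$ belong to one semialgebraic family, with parameters $a_e$ and $s_e$. So only finitely many groups, all finitely generated, occur as summands in Theorem \ref{split}.
\end{proof}

\section{Walls in the space of cable lengths}

From now on the coefficients form a field $\kk$, and constants depend only on $G$ and $d$ unless the law of $l$ is involved. By Hardt's theorem there is a finite semialgebraic partition of $\R^E$, independent of $\kk$, such that the homeomorphism type of $X_r$ is constant on each part. Hence $b$ is constant on each part, and is bounded by a constant $b_{\max}$ independent of $\kk$. We need a more precise statement.

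\begin{lemma}\label{walls}
There is a closed semialgebraic cone $\Sigma\subset\R^E$ of measure zero, containing the coordinate hyperplanes, with the following property. If $r$ and $r'$ differ only in the coordinate $e$, with $|r'_e|<|r_e|$, and the segment joining them misses $\Sigma$, then $H^*_c(X_r-X_{r'})=0$.
\end{lemma}

\begin{proof}
For each $e$ consider the projection to $\R^E$ of the set
$$\mathcal X^e=\{(r,w)\in\R^E\times W;\ |w_e|=|r_e|,\ w_f\in D(r_f)\ \mbox{for}\ f\ne e\}.$$
Choose a finite semialgebraic partition of the unit sphere of $\R^E$ over whose parts all $m$ projections are trivial. Since $\mathcal X^e$ is invariant under positive scaling, they are also trivial over the cones on the parts, with the origin removed. Let $\Sigma$ be the union of the coordinate hyperplanes and the cones on the boundaries of the parts.

A segment missing $\Sigma$ lies in the cone on a single part. The numbers $r_e$ and $r_e'$ have the same sign, so $D(r_e)-D(r'_e)$ is a shell which contains exactly one of its two boundary spheres. The map $(r,w)\mapsto w$ thus identifies the portion of $\mathcal X^e$ over a half-open segment with $X_r-X_{r'}$. This set is therefore the product of a half-open interval and a locally compact space, and such a product has no cohomology with compact supports.
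\end{proof}

\begin{proposition}\label{local}
Let $Q=\prod_eQ_e$ be a product of compact intervals which misses $\Sigma$. Suppose that each $F_e$ lies in the triangulated subcategory generated by the objects $K_\rho$, $\rho\in Q_e$. Then for every $r\in Q$
$$T(F)\ \cong\ T(K_r)\otimes\bigotimes_e\RG(F_e).$$
In particular, $T(K_r)$ is the same for all $r\in Q$, up to isomorphism.
\end{proposition}

\begin{proof}
First let $r$ be the corner of $Q$ nearest to the origin. Put $D_e=D(r_e)$ and $D_e^c=\R^d-D_e$. For $\rho\in Q_e$ we have $(K_\rho)_{D_e}=K_{r_e}$, while $(K_\rho)_{D_e^c}$ is zero or a shifted constant sheaf on a half-open shell. The next three assertions hold for the generators $K_\rho$, the first of them by Lemma \ref{walls}. Each is preserved by shifts and cones in every variable, so they hold for $F$.
\begin{itemize}
\item[(i)] If one entry $F_e$ of $F$ is replaced with $(F_e)_{D_e^c}$, then $T$ vanishes.
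\item[(ii)] $\RG((F_e)_{D_e^c})=0$.
\item[(iii)] The cohomology sheaves of $F_e$ are locally constant on $D_e$.
\end{itemize}
Since $D_e$ is a ball, (iii) implies that $F_e|_{D_e}$ is a constant complex \cite[\S2.7]{KS1}. So $(F_e)_{D_e}\cong K_{r_e}\otimes V_e$ for a graded vector space $V_e$; in particular this object lies in the same subcategory as $F_e$. The objects $F_e$, $(F_e)_{D_e}$ and $(F_e)_{D_e^c}$ fit into a distinguished triangle. Thus (ii) gives $V_e\cong\RG(F_e)$. By (i) we may replace the entries $F_e$ with $(F_e)_{D_e}$, one at a time, without changing $T(F)$.

This proves the formula for the corner. Applying it to $F=K_{r'}$ with $r'\in Q$ gives $T(K_{r'})\cong T(K_r)$, and the general case follows.
\end{proof}

\section{Proof of Theorem \ref{clt}}

Lemma \ref{twobars} is not available for odd $d$ and general fields. We show instead that the triangles (\ref{triangle}) produce very little cancellation. Call a subset $J\subset I$ {\it regular} if the box $r(J)+\prod_e[-8ma_e,8ma_e]$ misses $\Sigma$.

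\begin{proposition}\label{degenerate}
Let $N$ be the number of subsets of $I$ which are not regular. Then
$$0\ \le\ \sum_{J\subset I}b(r(J))-B(C_\ell)\ \le\ 2b_{\max}N .$$
\end{proposition}

\begin{proof}
Resolve each $S_{l_i}$ by the complex $\kk_{D(-l_i)}\to\kk_{D(l_i)}$, placed in degrees $-1$ and $0$. The external tensor product is a complex of sheaves on $(\R^d)^I$ with one summand for each $J\subset I$. This summand lies in degree $-|J|$, and is the constant sheaf on the product of the open balls for $i\in J$ and the closed balls for $i\notin J$. Restrict to the linear subspace where the sums along the chains form a vector of $W$. Then take sections with compact support of the Godement resolution. The result is a complex of vector spaces
$$\mathcal C=\bigoplus_{J\subset I}\mathcal C_J,\qquad\delta=\delta_0+\delta_1,$$
which computes $H^*(C_\ell)$. Here $\delta_0$ preserves each $\mathcal C_J$, and $\delta_1$ maps $\mathcal C_J$ to the sum of the $\mathcal C_{J-\{i\}}$, $i\in J$. By Lemma \ref{group}, $H_J=H^*(\mathcal C_J,\delta_0)$ is the cohomology of $T(K_{r(J)})[-(d-1)|J|]$. So $\dim H_J=b(r(J))$. Since $\dim W\le dm$, the degrees occurring in $H_J$ differ from $(d-1)|J|$ by at most $dm$.

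For each $J$ choose chain maps $\iota:H_J\to\mathcal C_J$ and $\pi:\mathcal C_J\to H_J$ and a homotopy $\eta$, with $\pi\iota=1$ and $\iota\pi-1=\delta_0\eta+\eta\delta_0$. The operator $\eta\delta_1$ is nilpotent. By the homological perturbation lemma \cite{Cr},
$$\partial=\sum_{j\ge0}\pi\delta_1(\eta\delta_1)^j\iota$$
is a differential on $\bigoplus_JH_J$ with the same cohomology as $\mathcal C$. Thus $B(C_\ell)=\sum_Jb(r(J))-2\,{\rm rank}\,\partial$. It remains to show that $\partial$ vanishes on $H_J$ for regular $J$.

Let $J$ be regular, and consider a block $\partial_{JJ'}:H_J\to H_{J'}$. It vanishes unless $J'\subset J$. As $\partial$ has degree one, it also vanishes unless $(d-1)|J-J'|\le2dm$. So we may assume that $J'\subset J$ and $|J-J'|\le4m$. Then, for all $J''$ with $J'\subset J''\subset J$, the point $r(J'')$ lies in the box in the definition of regularity.

The sum of the $\mathcal C_{J''}$ over these $J''$ is a subquotient complex $\mathcal C'$ of $\mathcal C$. Up to a shift it computes $T(F)$, where $F_e$ is the convolution of one object $K_\rho$, accounting for the bars of $I_e$ outside $J-J'$, with the sheaves $S_{l_i}$, $i\in I_e\cap(J-J')$. By (\ref{triangle}) and Lemma \ref{group}, $F_e$ is an iterated extension of shifts of the objects $K_{r_e(J'')}$. Moreover $\bigotimes_e\RG(F_e)$ is the cohomology of a product of $|J-J'|$ spheres. Proposition \ref{local} now gives
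$$\dim H^*(\mathcal C')=2^{|J-J'|}\,b(r(J))=\sum_{J'\subset J''\subset J}\dim H_{J''}.$$
Apply the perturbation lemma to $\mathcal C'$, with the same $\iota,\pi,\eta$. By the last equality, the resulting differential is zero. Its block from $H_J$ to $H_{J'}$ is $\partial_{JJ'}$, because the formula for this block involves only subsets between $J'$ and $J$. Hence $\partial_{JJ'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Put $\epsilon=\max_ea_e/\sigma_e$, and let $J$ be a uniformly random subset of $I$. The coordinates $r_e(J)$ are independent, and each is a sum of independent terms $\pm l_i$. By the Berry--Esseen theorem, the distribution functions of $r_e(J)$ and $\gamma_e$ differ by at most an absolute constant times $\sigma_e^{-3}\sum_{i\in I_e}l_i^3\le\epsilon$.

Suppose that a semialgebraic set $Z\subset\R^E$ meets every line parallel to a coordinate axis in at most $L$ intervals, points included. Replacing the coordinates of $r(J)$ with those of $\gamma$, one at a time, we find
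\begin{equation}\label{BE}
|\Prob(r(J)\in Z)-\Prob(\gamma\in Z)|=O(mL\epsilon).
\end{equation}
By Hardt's theorem a single $L$ serves for all parts of our partition of $\R^E$, and for all sets $\Sigma+\prod_e[-x_e,x_e]$ with $x_e\ge0$. The first consequence is that $2^{-n}\sum_Jb(r(J))=\beta(\sigma)+O(\epsilon)$.

Next, enlarge $\Sigma$ to $\Sigma+\prod_e[-8ma_e,8ma_e]$ by adding the $m$ segments one at a time. At the step belonging to $e$, the new points meet each line in the direction $e$ in a set of length at most $16mLa_e$. The density of $\gamma_e$ is at most $1/\sigma_e$, so these points have Gaussian measure $O(\epsilon)$. Since $\Sigma$ itself has measure zero, (\ref{BE}) gives $2^{-n}N=O(\epsilon)$. Proposition \ref{degenerate} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{minor}}

\begin{proposition}\label{odd}
The number $b(r)$ is always odd. If $G$ has no $K_4$ minor, then $b(r)=1$.
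\end{proposition}

\begin{proof}
The set $X_r$ contains $0$ and is invariant under $w\mapsto-w$. It is the disjoint union of $\{0\}$ and two homeomorphic semialgebraic sets, distinguished by the sign of the first nonzero coordinate. The Euler characteristic with compact supports is additive on semialgebraic sets, so that of $X_r$ is odd. Hence $b(r)$ is odd.

We may view $T(K_r)$ as the cohomology with compact supports of $(\R^d)^V/\R^d$, with coefficients in the tensor product of the pull-backs of the $K_{r_e}$ under $z\mapsto z_{e^+}-z_{e^-}$. Orientations of edges play no role, as balls are symmetric. Each of the following operations changes $T(K_r)$ only by a shift.
\begin{itemize}
\item Delete a loop. Indeed, the stalk of $K_\rho$ at $0$ is one-dimensional.
\item Of two parallel edges, keep only one with the smaller ball $D(r_e)$. Indeed, any two such balls are nested.
\item Delete a vertex of degree one. Indeed, $\RG(K_\rho)=\kk$.
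\item Suppress a vertex of degree two, and add the two parameters $r_e$. This is Lemma \ref{group}.
\end{itemize}
These operations keep the graph connected and create no $K_4$ minor. By Dirac's theorem \cite{Di}, a simple graph with all degrees at least $3$ has a $K_4$ minor. So a graph without such a minor reduces to a single vertex, for which $T=\kk$.
\end{proof}

Let $\Delta$ be a nonempty finite flag complex, that is, a simplicial complex in which any set of pairwise adjacent vertices spans a simplex. Define a graph $G_\Delta$ as follows. Each vertex $u$ of $\Delta$ gives two vertices $u^+,u^-$, joined by an edge called the {\it strut} of $u$. Each pair of distinct non-adjacent vertices $u,v$ gives four edges $u^\pm v^\pm$, called {\it ties}. If $\Delta$ consists of two points, then $G_\Delta=K_4$.

\begin{proposition}\label{flag}
Suppose that $G$ has $G_\Delta$ as a minor. Then for all $r$ in a nonempty open subset of $\R^E$, the group $\tilde H^*(\Delta;\Z)$ is a direct summand of $H_c^{*+1}(X_r;\Z)$. If $\Delta$ consists of two points, then $b(r)\ge3$ on this subset.
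\end{proposition}

\begin{proof}
The vertices $u^\pm$ are represented by disjoint trees in $G$, and the struts and ties by edges of $G$ joining these trees. Write $e(u)$ for the edge representing the strut of $u$. Consider the open set given by
$$0<r_e<\frac{1}{100|V|}\ \ \mbox{(tree edges)},\qquad 0.95<r_e<1\ \ \mbox{(ties)},$$
$$1.7<-r_e<1.8\ \ \mbox{(struts)},\qquad r_e>2\ \ \mbox{(all other edges)}.$$
Since $\bar X_r$ is convex, $H_c^{*+1}(X_r)\cong\tilde H^*(A_r)$, where $A_r$ is the set of $w\in\bar X_r$ for which some strut is taut. We show that $\Delta$ is a homotopy retract of $A_r$.

In any configuration from $\bar X_r$ each tree has diameter less than $0.01$. Let $u,v$ be non-adjacent, and let $x,x'$ and $y,y'$ be the ends of their struts. Each of $x,x'$ is within $1.02$ of each of $y,y'$. Therefore
$$|x-x'|^2+|y-y'|^2\le|x-y|^2+|x-y'|^2+|x'-y|^2+|x'-y'|^2<4.2;$$
in the first inequality the two sides differ by $|x+x'-y-y'|^2$. So the two struts cannot both be longer than $1.5$. As $\Delta$ is flag, the vertices $u$ with $|w_{e(u)}|>1.5$ span a simplex. For $w\in A_r$ there is at least one such vertex. Taking barycentric coordinates proportional to $\max(0,|w_{e(u)}|-1.5)$ defines a continuous map $\phi:A_r\to\Delta$.

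Conversely, let $\theta\in\Delta$ have barycentric coordinates $\theta_u$, and let $\omega\in S^{d-1}$. Place the whole tree of $u^\pm$ at the point
$$\pm\frac{|r_{e(u)}|\,\theta_u}{2\max_v\theta_v}\,\omega,$$
and all other vertices of $G$ at the origin. All these points have norm less than $0.9$. Each tie has an end at the origin, since $\theta_u\theta_v=0$ for non-adjacent $u,v$. Thus the configuration lies in $\bar X_r$. A strut with maximal $\theta_u$ is taut, so we obtain a point $\psi(\theta,\omega)\in A_r$. For fixed $\omega$ the map $\theta\mapsto\phi(\psi(\theta,\omega))$ sends each simplex into itself, and so is homotopic to the identity. This proves the first claim.

If $\Delta=\{u,v\}$ consists of two points, then $A_r$ is the disjoint union of $\phi^{-1}(u)$ and $\phi^{-1}(v)$. The direction of the strut of $u$ maps $\phi^{-1}(u)$ to $S^{d-1}$, and $\psi(u,\cdot)$ provides a section. The same holds for $v$. Hence $\dim H^*(A_r)\ge4$, and $b(r)\ge3$.
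\end{proof}

\begin{proof}[Proof of Theorem \ref{minor}]
A nondegenerate Gaussian measure gives positive mass to every nonempty open set. So (a) follows from Propositions \ref{odd} and \ref{flag}. For (b), let $\Delta$ be the barycentric subdivision of a triangulation of the Moore space $S^1\cup_qe^2$, and put $G_q=G_\Delta$. This complex is flag, and $H^2(\Delta;\Z)=\Z/q$. By the universal coefficient theorem, the value of $b(r)$ over $\F_q$ is at least its value over $\Q$, and it is strictly larger on the open set of Proposition \ref{flag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{total}]
Since $\mu_2<\infty$, almost surely for every edge $e$
\begin{equation}\label{LLN}
\frac1n\sum_{i\in I_e}l_i\to\lambda_e\mu_1,\qquad\frac{\sigma_e^2}{n}\to\lambda_e\mu_2,\qquad\frac{a_e}{\sqrt n}\to0 .
\end{equation}
The function $\beta(\sigma)$ is invariant under scaling, and it is continuous because $b$ is bounded. So Theorem \ref{clt} gives $2^{-n}B(C_\ell)\to\beta$. The moments converge as well, because $2^{-n}B(C_\ell)\le b_{\max}$ by Proposition \ref{degenerate}. In the plane $B(C_\ell)=2B(M_\ell)$. Finally, the number of cyclic summands of order a power of $q$ is half the difference between the total Betti numbers over $\F_q$ and over $\Q$. It remains to apply Theorem \ref{minor}.
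\end{proof}

\section{Proof of Theorem \ref{profile}}

Let $d=2$ and $n'=|I'|=n-m$. We assume (\ref{LLN}); nothing else about the lengths will be used. The direction of one vector $y_e$ splits $Y_J$ as $S^1\times(Y_J/{\rm SO}(2))$. Dividing the formula of Theorem \ref{split} by the Poincar\'e polynomial $1+x$ of the circle, we get
\begin{equation}\label{poincare}
\sum_pb_p(M_\ell)\,x^p=\sum_{J\subset I'}x^{|J|}P_J(x),
\end{equation}
where $P_J(x)=x^{-2\nu(J)}\sum_j\dim H^j_c(Y_J/{\rm SO}(2))\,x^j$. The exponents in $P_J$ lie between $-3m$ and $3m$, and its coefficients are bounded by a constant, by Hardt's theorem. Let $\Pi_r(x)$ be the Poincar\'e polynomial of $T(K_r)$, negative exponents allowed, so that $\Pi_r(1)=b(r)$.

\begin{proposition}\label{terms}
{\rm(i)} If the box $s(J)+\prod_e[-a_e,a_e]$ misses $\Sigma$, then $P_J=(1+x)^{m-1}\Pi_{s(J)}$.

{\rm(ii)} If $s_e(J)\ge a_e$ for all $e$, then $P_J=(1+x)^{m-1}$.

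{\rm(iii)} If $s_e(J)<-a_e$ for all $e$, then $P_J=x^{-2g}(1+x)^{m-1}$.
\end{proposition}

\begin{proof}
For (i), apply Proposition \ref{local} to $F_e=S_{a_e}\star K_{s_e(J)}$. This object is an extension of shifts of $K_{s_e(J)\pm a_e}$, and $\RG(F_e)$ is the cohomology of a circle. In the other two cases, project $Y_J$ to the $m$-torus of the vectors $y$. The fibres are convex subsets of $W$ containing $0$. They are compact in case (ii) and open in case (iii), and $\dim W-2m=-2g$.
\end{proof}

Let $J_k$ be a uniformly random subset of $I'$ with $k$ elements, and write $[x^j]P$ for the coefficient of $x^j$ in $P$. Then (\ref{poincare}) reads
\begin{equation}\label{bp}
b_p(M_\ell)=\sum_{|j|\le3m}\binom{n'}{p-j}\,\Ex\,[x^j]P_{J_{p-j}},
\end{equation}
where the expectation is over the subset only.

{\bf The case $t\in\R$}. We use the central limit theorem for sampling without replacement \cite{Ha}. It concerns numbers $c_1,\dots,c_{n'}$ with mean $\bar c$ such that $\max_i(c_i-\bar c)^2=o(\sum_i(c_i-\bar c)^2)$. If $k/n'\to1/2$, the sum of the $c_i$ over $J_k$ is asymptotically normal, with mean $k\bar c$ and variance $\frac14\sum_i(c_i-\bar c)^2$.

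Fix $j$ and a nonzero $\alpha\in\R^E$. Take $k=p-j$, and $c_i=\alpha_el_i$ for $i\in I_e\cap I'$. By (\ref{LLN}),
$$\frac{1}{n\mu_2}\sum_i(c_i-\bar c)^2\ \to\ \sum_e\alpha_e^2\lambda_e-\kappa^2\Big(\sum_e\alpha_e\lambda_e\Big)^2>0,$$
and the hypothesis on the maximum holds. The sum $\sum_e\alpha_es_e(J_k)=\sum_ic_i-2\sum_{i\in J_k}c_i$ has mean $(n'-2k)\bar c$, and
$$\frac{(n'-2k)\,\bar c}{\sqrt{n\mu_2}}\ \to\ \kappa t\sum_e\alpha_e\lambda_e .$$
Hence $s(J_k)/\sqrt{n\mu_2}$ converges in law to $\gamma^t$.

Now $\Sigma$ is a closed cone of measure zero and $a_e=o(\sqrt n)$. So Proposition \ref{terms}(i) applies to $J_k$ with probability tending to $1$. The polynomial $\Pi_r$ is bounded, invariant under scaling of $r$, and locally constant off $\Sigma$. It follows that
$$\Ex\,[x^j]P_{J_{p-j}}\ \to\ \Ex\,[x^j]\big((1+x)^{m-1}\Pi_{\gamma^t}\big).$$
These limits add up to $2^{m-1}h_\kappa(t)$. Since $\binom{n'}{p-j}\sim2^{1-m}\binom{n-1}{p}$, formula (\ref{bp}) gives the claim.

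{\bf The cases $t=\pm\infty$}. Call $J$ {\it positive} if it satisfies the hypothesis of Proposition \ref{terms}(ii). If all subsets occurring in (\ref{bp}) are positive, then
$$b_p(M_\ell)=\sum_j\binom{n'}{p-j}\binom{m-1}{j}=\binom{n-1}{p}.$$
Choose $\delta\in(0,1/4)$ with $2\sqrt{2\delta\mu_2}<\mu_1\min_e\lambda_e$. By the Cauchy--Schwarz inequality, any set of at most $2\delta n$ bars has total length at most $(\sqrt{2\delta\mu_2}+o(1))n$. By (\ref{LLN}), all such subsets of $I'$ are positive for large $n$. This proves the exact formula for $p\le\delta n$.

Let $t=+\infty$ and $p>\delta n$. The binomial coefficients in (\ref{bp}) are then within a constant factor of $\binom{n-1}{p}$. For $|k-p|\le3m$ the variable $s_e(J_k)$ has variance $O(n)$. Its mean is $(1-2k/n')\sum_{i\in I_e\cap I'}l_i$, which tends to $+\infty$ faster than $\sqrt n$. By Chebyshev's inequality, $J_k$ is positive with probability tending to $1$. As the coefficients of all $P_J$ are bounded, $b_p(M_\ell)\sim\binom{n-1}{p}$.

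For $t=-\infty$ apply the same estimates to the complements $I'-J$, noting that $s(I'-J)=-s(J)$, and use Proposition \ref{terms}(iii). The main term becomes $\sum_j\binom{n'}{p+2g-j}\binom{m-1}{j}=\binom{n-1}{p+2g}$.

{\bf Dependence on $\kappa$}. By Theorem \ref{minor}(a), $h_\kappa\equiv1$ if $G$ has no $K_4$ minor, and $h_\kappa>1$ otherwise. Assume the latter. The function $h_\kappa$ is continuous. It tends to $1$ as $t\to+\infty$, because $b=1$ on the positive orthant, where $X_r$ is compact and convex. So $h_\kappa$ is not constant.

Let $\gamma$ have independent centred Gaussian coordinates with variances $\lambda_e$. Then $S=\sum_e\gamma_e$ is standard normal. Put $\tau=\kappa S+\sqrt{1-\kappa^2}\,\zeta$, where $\zeta$ is standard normal and independent of $\gamma$. The law of $\gamma$ given $\tau=t$ is that of $\gamma^t$. Hence
$$h_\kappa(\tau)=\Ex\,(f(S)\,|\,\tau),\qquad\mbox{where}\quad f(S)=\Ex\,(b(\gamma)\,|\,S).$$
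The bounded function $f$ does not depend on $\kappa$. Expand it in Hermite polynomials, $f=\sum_jf_j{\rm He}_j$. Since $\Ex\,({\rm He}_j(S)\,|\,\tau)=\kappa^j{\rm He}_j(\tau)$, we have $h_\kappa=\sum_j\kappa^jf_j{\rm He}_j$. As $h_\kappa$ is not constant, $f_j\ne0$ for some $j\ge1$. The coefficient $\kappa^jf_j$ then determines $\kappa$. This completes the proof of Theorem \ref{profile}. \qed

\section{Some open questions}

For $d=3$ we have divided by translations only. For polygons the quotient $C_\ell/{\rm SO}(3)$ is the space $N_\ell$ of \cite{F}, and for other skeletons its asymptotic Betti numbers remain to be found. The proof of Proposition \ref{degenerate} does not carry over to equivariant cohomology, where the groups $H_J$ no longer occupy a bounded range of degrees.

We do not know the value of $\beta$ for any graph with a $K_4$ minor. It would also be interesting to know how $\beta$ grows along a sequence of large skeletons, such as pieces of a lattice or random cubic graphs.

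Finally, Theorem \ref{split} is an additive statement. A description of the cup product in terms of the spaces $Y_J$ would give access to the topological complexity of linkages with several cycles, extending the problem posed for polygons in \cite[\S8]{F}.

\begin{thebibliography}{99}

\bibitem{BC} M. Belk, R. Connelly, {\it Realizability of graphs}, Discrete Comput. Geom. 37 (2007), 125--137.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real algebraic geometry}, Springer, 1998.

\bibitem{Cr} M. Crainic, {\it On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{CM} J. Cruickshank, J. McLaughlin, {\it Series parallel linkages}, arXiv:0911.5293.

\bibitem{DPS} M. Denkowski, G. Panina, D. Siersma, {\it Squared distance function on the configuration space of a planar spider with applications to Hooke energy and Voronoi distance}, arXiv:2407.15121.

\bibitem{Di} G. A. Dirac, {\it A property of 4-chromatic graphs and some remarks on critical graphs}, J. London Math. Soc. 27 (1952), 85--92.

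\bibitem{DM} C. Dombry, C. Mazza, {\it Some remarks on Betti numbers of random polygon spaces}, arXiv:0809.2082.

\bibitem{F} M. Farber, {\it Topology of random linkages}, arXiv:0708.2997.

\bibitem{FF} M. Farber, V. Fromm, {\it The topology of spaces of polygons}, arXiv:1105.0613.

\bibitem{FK} M. Farber, T. Kappeler, {\it Betti numbers of random manifolds}, arXiv:math/0703929.

\bibitem{FS} M. Farber, D. Sch\"utz, {\it Homology of planar polygon spaces}, Geom. Dedicata 125 (2007), 75--92.

\bibitem{Ha} J. H\'ajek, {\it Limiting distributions in simple random sampling from a finite population}, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 361--374.

\bibitem{HK} J.-Cl. Hausmann, A. Knutson, {\it The cohomology ring of polygon spaces}, Ann. Inst. Fourier 48 (1998), 281--321.

\bibitem{Ho} M. Holcomb, {\it On the moduli space of multipolygonal linkages in the plane}, arXiv:math/0307001.

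\bibitem{KM} M. Kapovich, J. Millson, {\it Universality theorems for configuration spaces of planar linkages}, Topology 41 (2002), 1051--1107.

\bibitem{KS1} M. Kashiwara, P. Schapira, {\it Sheaves on manifolds}, Springer, 1990.

\bibitem{KS2} M. Kashiwara, P. Schapira, {\it Persistent homology and microlocal sheaf theory}, arXiv:1705.00955.

\bibitem{Kl} A. A. Klyachko, {\it Spatial polygons and stable configurations of points in the projective line}, in: Algebraic geometry and its applications, Vieweg, 1994, 67--84.

\bibitem{OH} J. O'Hara, {\it The configuration space of planar spidery linkages}, arXiv:math/0505462.

\bibitem{Sch} P. Schapira, {\it Operations on constructible functions}, J. Pure Appl. Algebra 72 (1991), 83--93.

\end{thebibliography}

\end{document}
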